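\documentclass[reqno]{amsart}
\usepackage{amsfonts}

\newcommand{\oi}{[0,1]}
\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\pfrak}{\mathfrak{p}}
\newcommand{\Luk}{\L ukasiewicz}
\newcommand{\To}{\Rightarrow}
\newcommand{\newword}[1]{\textsl{#1}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\MV}{\mathbf{MV}}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Free}{Free}
\DeclareMathOperator{\osc}{osc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Generic substitutions in one variable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A one-variable substitution in \Luk\ logic acts on the unit interval as a piecewise-linear map with integer coefficients. Panti proved that a finite graph decides whether the substitution is generic, ergodic, mixing or exact. His proof relies on the general ergodic theory of expanding Markov maps. We give a short elementary proof of the whole theorem. For an invariant set, or a tail set, we compare the distribution function with a straight line. One change of variable shows that the supremum of all such deviations is at most half of itself, and the zero-one law follows.
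\end{abstract}

\keywords{\Luk\ logic, substitution, Markov graph, ergodicity, exactness}

\thanks{\emph{2020 Math.~Subj.~Class.}: 03B50; 37A25; 37E05}


\maketitle

\section{Preliminaries}

Our setting is infinite-valued \Luk\ logic over a single variable $x_0$. A \newword{McNaughton function} is a continuous map $t:\oi\to\oi$ made of finitely many linear pieces $ax+b$, with $a,b\in\Zbb$. Under pointwise operations these functions form the free MV-algebra $\Free_1(\MV)$, whose generator $x_0$ is the identity function \cite{McNaughton}, \cite[Chapter~3]{CDM}. A \newword{substitution} is an endomorphism $\sigma$ of this algebra. Writing $s=\sigma(x_0)$, we have $\sigma(t)=t\circ s$ for every $t$.

We call $\sigma$ \newword{invertible} if it is an automorphism. In that case $s$ is a homeomorphism whose inverse is again a McNaughton function, so its slopes are units of $\Zbb$, all of the same sign. Thus the invertible substitutions are those given by $s(x)=x$ and $s(x)=1-x$.

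The stochastic properties of all one-variable substitutions were determined by Panti \cite[Theorem~3.3]{Panti}. We restate his result as Theorem~\ref{main} and give a simpler proof, whose main step is Lemma~\ref{zeroone}. We take our definitions from \cite{Panti}, but assume none of the results of that paper.

Let us fix the terminology of ergodic theory \cite{Walters}. All measures are Borel probability measures, $\lambda$ is the Lebesgue measure on $\oi$, and $\ll$ denotes absolute continuity. Let $S$ be a continuous selfmap of a topological space. A Borel set $A$ is \newword{invariant} if $A=S^{-1}[A]$, and is a \newword{tail set} if for every $n\ge1$ there is a Borel set $B_n$ with $A=S^{-n}[B_n]$. Suppose that $S$ preserves the measure $\nu$. The pair $(S,\nu)$ is \newword{ergodic} if all invariant sets have measure $0$ or $1$, and \newword{exact} if all tail sets do. It is \newword{mixing} if $\nu(A\cap S^{-n}[B])\to\nu(A)\nu(B)$ for all Borel $A,B$. We need two textbook facts, valid for arbitrary systems; both are also taken for granted in \cite{Panti}.
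\begin{itemize}
\item[(F1)] An exact pair is mixing, and a mixing pair is ergodic \cite{Rokhlin}, \cite[\S1.7 and \S4.9]{Walters}.
\item[(F2)] If $(S,\nu)$ is ergodic and $S$ preserves $\mu\ll\nu$, then $\mu=\nu$. Indeed, the Birkhoff averages of a characteristic function $1_A$ have $\mu$-integral $\mu(A)$, and they tend to $\nu(A)$ outside a $\nu$-nullset \cite[\S1.6]{Walters}, which is a $\mu$-nullset too.
\end{itemize}

\section{The spectrum and the unit interval}

A proper filter $\pfrak$ of $\Free_1(\MV)$ is \newword{prime} if $t\lor u\in\pfrak$ implies $t\in\pfrak$ or $u\in\pfrak$. Let $X=\Spec\Free_1(\MV)$ be the set of prime filters. The sets $O_t=\{\pfrak\in X:t\notin\pfrak\}$ satisfy $O_t\cap O_u=O_{t\lor u}$, and form a countable basis for the hull-kernel topology of $X$. The \newword{dual} of $\sigma$ is the continuous map $S:X\to X$ given by $S(\pfrak)=\sigma^{-1}[\pfrak]$. Each $x\in\oi$ determines the prime filter $\pi(x)=\{t:t(x)=1\}$, and directly from the definitions
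$$
\pi^{-1}[O_t]=\{x:t(x)<1\},\qquad S\circ\pi=\pi\circ s.
$$
In particular $\pi$ is continuous. For a measure $\mu$ on $\oi$ we write $\hat\mu$ for its image under $\pi$, so that $\hat\mu(A)=\mu(\pi^{-1}[A])$.

\begin{definition}
The substitution $\sigma$ is \newword{generic} if $\hat\lambda$-almost every point of $X$ has a dense $S$-orbit. It is \newword{ergodic}, \newword{mixing} or \newword{exact} if $(S,\nu)$ has the property in question for some measure $\nu\gg\hat\lambda$ on $X$.
\end{definition}

In \cite[\S2]{Panti} these conditions refer to all the images of $\hat\lambda$ under duals of invertible substitutions. Since $x$ and $1-x$ preserve $\lambda$, every such image equals $\hat\lambda$, and the definitions agree. The next lemma contains everything we need to know about~$X$.

\begin{lemma}\label{spec}
\begin{itemize}
\item[(a)] Every nonempty open subset of $X$ has a nonempty open preimage under $\pi$, and every subinterval of $\oi$ of positive length contains such a preimage. Hence $D\subseteq\oi$ is dense iff $\pi[D]$ is dense in $X$.
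\item[(b)] If $(s,\mu)$ is ergodic or exact, then so is $(S,\hat\mu)$.
\end{itemize}
\end{lemma}
\begin{proof}
If $O_t\ne\emptyset$ then $t$ is not the constant $1$, so $\pi^{-1}[O_t]\ne\emptyset$. For integers $0\le k<m$, the interval $(k/m,(k+1)/m)$ equals $\pi^{-1}[O_t]$ for $t(x)=\min\{1,\abs{2mx-2k-1}\}$. This gives~(a). Since $S\circ\pi=\pi\circ s$, the map $S$ preserves $\hat\mu$, and $\pi^{-1}$ takes invariant sets to invariant sets and tail sets to tail sets. This gives~(b).
\end{proof}

\section{Markov graphs}

Let $Q_0$ consist of $0$, $1$, and the points at which $s$ changes slope. These points are rational; if $d$ is a common denominator, then $s$ maps $d^{-1}\Zbb\cap\oi$ into itself. Hence $Q=\bigcup_{n\ge0}s^n[Q_0]$ is finite, and $s[Q]\subseteq Q$. The points of $Q$ cut $\oi$ into closed intervals $I_1,\ldots,I_r$, which we call \newword{cells}. On $I_i$ the function $s$ is linear, with slope $a_i\in\Zbb$. The image $s[I_i]$ is a point of $Q$ if $a_i=0$, and a union of cells otherwise.

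The \newword{Markov graph} $G_s$ has the cells as vertices, with an edge $I_i\to I_j$ whenever $s[I_i]\supseteq I_j$. It is \newword{strongly connected} if for all $i,j$ there is a path of positive length from $I_i$ to $I_j$. It is \newword{primitive} if these paths can all be chosen of the same length; this is equivalent to being strongly connected of period~$1$ \cite[Theorem~4.5.8]{LindMarcus}.

\begin{example}\label{ex}
Let $s(x)=1-x$ on $[0,1/2]$ and $s(x)=\abs{3x-2}$ on $[1/2,1]$. Then $Q=\{0,1/2,2/3,1\}$, and
$$
s[I_1]=I_2\cup I_3,\qquad s[I_2]=I_1,\qquad s[I_3]=I_1\cup I_2\cup I_3.
$$
The graph $G_s$ is primitive. Note that $s$ does not expand $I_1$.
\end{example}

\begin{theorem}[Panti]\label{main}
For every substitution $\sigma:x_0\mapsto s$ of $\Free_1(\MV)$, these three conditions are equivalent:
\begin{itemize}
\item[(i)] $\sigma$ is generic;
\item[(ii)] $\sigma$ is ergodic;
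\item[(iii)] $G_s$ is strongly connected and $\sigma$ is not invertible.
\end{itemize}
So are these three:
\begin{itemize}
\item[(iv)] $\sigma$ is mixing;
\item[(v)] $\sigma$ is exact;
\item[(vi)] $G_s$ is primitive and $\sigma$ is not invertible.
\end{itemize}
Under any of the six conditions, exactly one measure $\mu\gg\lambda$ makes $s$ ergodic, and $\hat\mu$ is the only measure $\gg\hat\lambda$ that makes $S$ ergodic. Moreover $\mu\ll\lambda$, and $d\mu/d\lambda$ is a positive rational constant on the interior of each cell.
\end{theorem}

The substance of the theorem is in (iii) $\To$ (ii) and (vi) $\To$ (v). In \cite{Panti} the problem is moved from $X$ to $\oi$ by an isomorphism theorem that depends on the classification of prime filters. Exactness is then deduced from the general theorem on expanding Markov maps \cite[Theorem~V.2.2]{deMelovanStrien}. For ergodicity it is shown that $G_s$ has period at most~$2$, and the same theorem is applied to the two components of $s^2$.

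Two more direct routes are classical. One can code $s$ by a stationary Markov chain, and appeal to the description of the tail $\sigma$-field of such chains \cite{BlackwellFreedman}. One can also blow up a density point along shrinking cylinders, a method that goes back to Knopp \cite{Knopp}; see \cite{Lenci} for a short modern instance. Both routes require the cylinders of all orders and a passage to the limit along them. The recent elementary proof of mixing in \cite{OTV} concerns maps with surjective branches; it starts from a known invariant density and applies a compactness argument to the transfer operator. The proof below uses only the cells and the slopes of $s$ and $s^2$. It needs no cylinders, density points or transfer operator, it never computes the period, and it gives ergodicity and exactness by the same argument.

\medskip

We begin with the easy implications. By (F1) we have (v) $\To$ (iv) $\To$ (ii), and (vi) $\To$ (iii) is trivial.

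The argument for (ii) $\To$ (i) is the usual one. Let $(S,\nu)$ be ergodic with $\nu\gg\hat\lambda$, and let $O$ be a nonempty basic open set. By Lemma~\ref{spec}(a), $\nu(O)>0$. The set $\bigcap_k\bigcup_{n\ge k}S^{-n}[O]$ is invariant and has measure at least $\nu(O)$, hence measure~$1$. As the basis is countable, $\nu$-almost every orbit is dense, and therefore so is $\hat\lambda$-almost every orbit.

For (i) $\To$ (iii), genericity and Lemma~\ref{spec}(a) provide a dense $s$-orbit in $\oi$. This rules out $s(x)=x$ and $s(x)=1-x$. The orbit is infinite, so it avoids $Q$, and the cells it visits in succession form a path in $G_s$. By density this path passes through every cell infinitely often. Hence $G_s$ is strongly connected.

Each of the six conditions thus implies (iii), and \emph{we assume} (iii) \emph{from now on}. Every cell has an outgoing and an incoming edge, so no $a_i$ is $0$ and $s$ is surjective. For a Borel set $A\subseteq\oi$, define a column vector $v(A)$, and define an $r\times r$ matrix $T$, by
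$$
v(A)_i=\frac{\lambda(A\cap I_i)}{\lambda(I_i)},\qquad
T_{ij}=\begin{cases}
\lambda(I_j)/\lambda(s[I_i]), & \text{if $I_i\to I_j$;}\\
0, & \text{otherwise.}
\end{cases}
$$
The matrix $T$ is rational and \newword{stochastic}: its entries are nonnegative and each row sums to $1$. By linearity of $s$ on $I_i$, the proportion of $s^{-1}[A]$ in $I_i$ equals the proportion of $A$ in $s[I_i]$. In other words,
\begin{equation}\label{cells}
v(s^{-1}[A])=Tv(A).
\end{equation}
We have $(T^k)_{ij}>0$ iff a path of length $k$ leads from $I_i$ to $I_j$. In particular, the stochastic matrix $R=(T+T^2+\cdots+T^r)/r$ has positive entries.

Invariant densities of piecewise-linear Markov maps are known to come from eigenvectors \cite[Chapter~9]{BoyarskyGora}, \cite[Lemma~3.4]{Panti}. We include the short argument.

\begin{lemma}\label{density}
The map $s$ preserves a measure $\mu\ll\lambda$ whose density is a positive rational constant on the interior of each cell.
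\end{lemma}
\begin{proof}
The rational matrix $T$ has the eigenvalue $1$, so $wT=w$ for some rational row vector $w\ne0$. Taking absolute values entrywise we get $\abs{w}\le\abs{w}T$. The two sides have the same sum, so they are equal. We may therefore assume that $w\ge0$ and $\sum w_i=1$; then $w=wR$ has positive entries. The measure $\mu(A)=w\,v(A)$ has density $w_i/\lambda(I_i)$ on $I_i$, and \eqref{cells} gives $\mu(s^{-1}[A])=wTv(A)=\mu(A)$.
\end{proof}

In Example~\ref{ex} one finds $w=(2/5,1/5,2/5)$, and the density takes the values $4/5,6/5,6/5$.

Fix $\mu$ as in Lemma~\ref{density}; it has the same nullsets as $\lambda$. If $(S,\nu)$ is ergodic and $\nu\gg\hat\lambda$, then $\hat\mu\ll\nu$, and $\nu=\hat\mu$ by (F2). In the same way, no measure $\gg\lambda$ other than $\mu$ can make $s$ ergodic. This settles uniqueness.

We can now prove (iv) $\To$ (vi). If $\sigma$ is mixing then, by uniqueness, $(S,\hat\mu)$ is mixing. Use Lemma~\ref{spec}(a) to choose open sets $U_i\subseteq X$ with $\pi^{-1}[U_i]\subseteq I_i$ and $\hat\mu(U_i)>0$. For large $k$ and all $i,j$ we have
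$$
\mu(I_i\cap s^{-k}[I_j])\ge\hat\mu(U_i\cap S^{-k}[U_j])>0.
$$
So $v(s^{-k}[I_j])$ has positive entries. By \eqref{cells} this vector is the $j$th column of $T^k$, and therefore $G_s$ is primitive.

Noninvertibility enters through the following observation, which is made in \cite[\S3]{Panti} for primitive graphs, by essentially the same argument.

\begin{lemma}\label{slopes}
If $I_i\to I_j$, then $\abs{a_ia_j}\ge2$.
\end{lemma}
\begin{proof}
Otherwise both slopes are $\pm1$. Since $s$ has integer coefficients and values in $\oi$, on each of $I_i,I_j$ it agrees with $x$ or with $1-x$. A cell on which $s(x)=x$ has no edge to another cell, so it would be all of $\oi$, contrary to (iii). Hence $s(x)=1-x$ on both cells. From $I_j\subseteq 1-I_i$ we get $s[I_j]=1-I_j\subseteq I_i$. As $s[I_j]$ is a union of cells, $s[I_j]=I_i$, and then $s[I_i]=I_j$. No edge leaves $\{I_i,I_j\}$, so $I_i\cup I_j=\oi$ and $\sigma$ is invertible, again contrary to (iii).
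\end{proof}

We come to the main step. The \newword{deviation} of a Borel set $A\subseteq\oi$ is the function
$$
\Delta_A(x)=\lambda(A\cap[0,x])-\lambda(A)\,x=\int_0^x\bigl(1_A(y)-\lambda(A)\bigr)\,dy.
$$
The idea is already visible for the tent map $s(x)=\min\{2x,2-2x\}$. There an invariant set satisfies $\Delta_A(x)=\pm\frac12\Delta_A(s(x))$, and a bounded function with this property must vanish.

\begin{lemma}\label{zeroone}
Every invariant set of $s$ has Lebesgue measure $0$ or $1$. If $G_s$ is primitive, then so does every tail set.
\end{lemma}
\begin{proof}
Let $\Fcal$ be the family of invariant sets in the first case, and of tail sets in the second. In both cases
\begin{itemize}
\item[$(*)$] every $A\in\Fcal$ equals $s^{-1}[B]$ for some $B\in\Fcal$.
\end{itemize}
For an invariant set take $B=A$. If $A=s^{-n}[B_n]$ for all $n\ge1$, then $B_1=s^{-(n-1)}[B_n]$ because $s$ is surjective; so $B_1$ is a tail set, and we take $B=B_1$.

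\smallskip
\noindent\emph{Claim.} For every $A\in\Fcal$, all entries of $v(A)$ equal $\lambda(A)$.

\noindent\emph{Proof of Claim.} Let $P=R$ in the first case, and let $P$ be a power of $T$ with positive entries in the second. By \eqref{cells} and $(*)$, for every $A\in\Fcal$ there is $B\in\Fcal$ with $v(A)=Pv(B)$; in the first case $B=A$ will do. Let $\delta>0$ be the least entry of $P$, and write $\osc u=\max_iu_i-\min_iu_i$ for a vector $u$. Since $P$ is stochastic, each entry of $Pu$ lies between $\min_iu_i$ and $\max_iu_i-\delta\osc u$, so that $\osc Pu\le(1-\delta)\osc u$. Therefore the number
$$
\alpha=\sup\{\osc v(A):A\in\Fcal\}\le1
$$
satisfies $\alpha\le(1-\delta)\alpha$, and is $0$. Thus $A$ occupies the same proportion of every cell, and this proportion can only be $\lambda(A)$.\qed

\smallskip
By the Claim, the deviation of every set in $\Fcal$ vanishes on $Q$. Let $A=s^{-1}[B]$ be as in $(*)$. Then $v(A)=Tv(B)=v(B)$, since $v(B)$ is a constant vector, and hence $\lambda(A)=\lambda(B)$. Let $x\in I_i$, and let $q$ be the left endpoint of $I_i$. Both $q$ and $s(q)$ are in $Q$, so the change of variable $z=s(y)$ yields, with oriented integrals,
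\begin{equation}\label{key}
\begin{split}
\Delta_A(x)&=\int_q^x\bigl(1_B(s(y))-\lambda(B)\bigr)\,dy\\
&=\frac{1}{a_i}\int_{s(q)}^{s(x)}\bigl(1_B(z)-\lambda(B)\bigr)\,dz
=\frac{\Delta_B(s(x))}{a_i}.
\end{split}
\end{equation}
The point $s(x)$ lies in a cell $I_j$ with $I_i\to I_j$, and $B=s^{-1}[C]$ for some $C\in\Fcal$. Applying \eqref{key} a second time, and then Lemma~\ref{slopes}, we obtain
$$
\abs{\Delta_A(x)}=\frac{\abs{\Delta_C(s^2(x))}}{\abs{a_ia_j}}\le\frac12\abs{\Delta_C(s^2(x))}.
$$
Therefore the number
$$
\beta=\sup\{\abs{\Delta_A(x)}:A\in\Fcal,\ x\in\oi\}\le1
$$
satisfies $\beta\le\beta/2$, and is $0$. For $A\in\Fcal$ this says that $\lambda(A\cap E)=\lambda(A)\lambda(E)$ for every interval $E=[0,x]$. Both sides are finite measures in $E$, so they agree on all Borel sets. Taking $E=A$ we get $\lambda(A)=\lambda(A)^2$.
\end{proof}

Since $\mu$ and $\lambda$ have the same nullsets, Lemma~\ref{zeroone} shows that $(s,\mu)$ is ergodic, and that it is exact if $G_s$ is primitive. By Lemma~\ref{spec}(b) the same holds for $(S,\hat\mu)$, and $\hat\mu\gg\hat\lambda$. This gives (iii) $\To$ (ii) and (vi) $\To$ (v). Uniqueness and the form of the density were established above, so Theorem~\ref{main} is proved.

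\begin{remark}
The estimate $\osc Pu\le(1-\delta)\osc u$ is Markov's classical averaging argument; see \cite[\S4.1]{KemenySnell}. The identity \eqref{key} has relatives in the theory of piecewise expanding maps. Under integration by parts, bounding primitives in the supremum norm is dual to bounding the variation of densities, which is the method of Lasota and Yorke \cite{LasotaYorke}. Primitives of Birkhoff sums are studied by Grotta-Ragazzo and Smania \cite[\S4]{GrottaSmania}. What is particular to Lemma~\ref{zeroone} is that the deviations vanish on the forward-invariant set $Q$. No boundary term then appears in \eqref{key}, and taking a supremum finishes the proof.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BlackwellFreedman}
D.~Blackwell and D.~Freedman.
The tail $\sigma$-field of a Markov chain and a theorem of Orey.
\emph{Ann. Math. Statist.}, 35:1291--1295, 1964.

\bibitem{BoyarskyGora}
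A.~Boyarsky and P.~G\'ora.
\emph{Laws of chaos}.
Birkh\"auser, 1997.

\bibitem{CDM}
R.~Cignoli, I.~D'Ottaviano, and D.~Mundici.
\emph{Algebraic foundations of many-valued reasoning}, volume~7 of \emph{Trends in Logic}.
Kluwer, 2000.

\bibitem{deMelovanStrien}
W.~de~Melo and S.~van Strien.
\emph{One-dimensional dynamics}.
Springer, 1993.

\bibitem{GrottaSmania}
C.~Grotta-Ragazzo and D.~Smania.
Birkhoff sums as distributions I: Regularity.
arXiv:2104.04806, 2021.

\bibitem{KemenySnell}
J.~G. Kemeny and J.~L. Snell.
\emph{Finite Markov chains}.
Springer, 1976.

\bibitem{Knopp}
K.~Knopp.
Mengentheoretische Behandlung einiger Probleme der diophantischen Approximationen und der transfiniten Wahrscheinlichkeiten.
\emph{Math. Ann.}, 95:409--426, 1926.

\bibitem{LasotaYorke}
A.~Lasota and J.~A. Yorke.
On the existence of invariant measures for piecewise monotonic transformations.
\emph{Trans. Amer. Math. Soc.}, 186:481--488, 1973.

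\bibitem{Lenci}
M.~Lenci.
A simple proof of the exactness of expanding maps of the interval with an indifferent fixed point.
\emph{Chaos Solitons Fractals}, 82:148--154, 2016. arXiv:1511.05906.

\bibitem{LindMarcus}
D.~Lind and B.~Marcus.
\emph{An introduction to symbolic dynamics and coding}.
Cambridge University Press, 1995.

\bibitem{McNaughton}
R.~McNaughton.
A theorem about infinite-valued sentential logic.
\emph{J. Symbolic Logic}, 16:1--13, 1951.

\bibitem{OTV}
E.~L. O'Neil, F.~M. Tangerman, and J.~J.~P. Veerman.
Complete expanding interval maps are mixing.
arXiv:2610.36292, 2026.

\bibitem{Panti}
G.~Panti.
Generic substitutions.
\emph{J. Symbolic Logic}, 70(1):61--83, 2005. Numbering as in arXiv:math/0308177.

\bibitem{Rokhlin}
V.~A. Rokhlin.
Exact endomorphisms of a Lebesgue space.
\emph{Izv. Akad. Nauk SSSR Ser. Mat.}, 25:499--530, 1961.

\bibitem{Walters}
P.~Walters.
\emph{An introduction to ergodic theory}, volume~79 of \emph{Graduate Texts in Mathematics}.
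Springer, 1982.

\end{thebibliography}

\end{document}
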